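\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1:} \emph{#2.}}

\title[A counter-example with two equations]{Schaeffer's regularity theorem fails for genuinely nonlinear systems of two conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
{\sc Abstract.} For a scalar conservation law with uniformly convex flux, generic smooth data produce a locally finite number of shocks. Caravenna and Spinolo showed that this is false for a genuinely nonlinear system of three equations, and asked what happens with two. We construct a smooth, strictly hyperbolic, genuinely nonlinear $2\times2$ system with a uniformly convex entropy, and an open set of Schwartz data whose solutions have infinitely many shocks in a fixed compact set. The solutions are global in time and unique among $BV$ entropy solutions. They contain a strong shock that refocuses a centered rarefaction wave. The case of small data is not settled here.

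\medskip\noindent
{\sc Keywords:} conservation laws, generic regularity, Schaeffer Theorem, $2\times2$ systems.

\noindent{\sc MSC:} 35L65, 35L67.\par}

\tableofcontents

\section{Introduction}
This paper is about the number of shocks that smooth data generate in the Cauchy problem
\begin{equation}\label{e:cl}
\partial_tU+\partial_x[G(U)]=0,\qquad U(0,\cdot)=U_0,
\end{equation}
where $U$ takes values in an open convex set $\Omega\subseteq\R^N$. The system is \emph{strictly hyperbolic} if $DG$ has real eigenvalues $\lambda_1<\dots<\lambda_N$. The $i$-th field is \emph{genuinely nonlinear} if a corresponding unit eigenvector satisfies $\nabla\lambda_i\cdot\vec r_i\ge c>0$. An \emph{entropy} is a function $\eta$ such that $D\eta\,DG=Dq$ for some $q$.

Given a uniformly convex entropy, we call $U:[0,+\infty[\times\R\to\Omega$ an \emph{admissible solution} if $U\in BV_\loc(]0,+\infty[\times\R)$, the map $t\mapsto U(t,\cdot)$ is continuous into $L^1_\loc$, and both \eqref{e:cl} and $\partial_t\eta(U)+\partial_xq(U)\le0$ hold in distributions. A \emph{shock} is a Lipschitz curve $x=\gamma(t)$ along which $U$ jumps. We write $\mathcal S(\R)$ for the Schwartz space.

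For one equation the generic picture is simple.

\begin{theorem}[Schaeffer \cite{Sch}]\label{T:Sch}
Let $N=1$ and let $G$ be smooth and uniformly convex. For all $U_0$ outside a subset of $\mathcal S(\R)$ of the first category, the entropy solution is, on every bounded set, smooth away from finitely many shocks.
\end{theorem}

Dafermos \cite{Daf85} relaxed the convexity assumption, and Bressan and Nguyen \cite{BN} studied generic solutions of controlled balance laws. For systems, Dafermos and Geng \cite{DG} analyzed the regularity of a special $2\times2$ model whose shock and rarefaction curves coincide. Chen, Hu and Shen \cite{CHS} recently described generic solutions of the Euler equations at the time of their first singularity.

Caravenna and Spinolo \cite{CS} proved that Theorem~\ref{T:Sch} has no analogue for $N=3$; see also \cite{Car}. They used a system of Baiti and Jenssen \cite{BaJ}, which is strictly hyperbolic and genuinely nonlinear on a ball. For this system they found an open set of Schwartz data, with small total variation, whose solutions have infinitely many shocks in a compact set. They left two questions. The first, which they attribute to Bressan, is whether Schaeffer's theorem extends to $2\times2$ systems \cite[\S1]{CS}. The second is whether it can fail in the presence of a strictly convex entropy, which the Baiti-Jenssen system does not have \cite[\S1]{CS2}. We give one counter-example that addresses both.

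\begin{theorem}\label{T:main}
There are a $C^\infty$ flux $G:\R^2\to\R^2$, a bounded, open, convex set $\Omega\subseteq\R^2$ containing the origin, a compact set $K\subseteq\,]0,+\infty[\times\R$ and a set $\mathfrak B\subseteq\mathcal S(\R)$ with the following properties.
\begin{enumerate}
\item On $\overline\Omega$ the system is strictly hyperbolic, both fields are genuinely nonlinear, and there is a smooth, uniformly convex entropy.
\item $\mathfrak B$ is nonempty and open in $\mathcal S(\R)$.
\item For every $U_0\in\mathfrak B$, problem \eqref{e:cl} has exactly one admissible solution $U$. It is defined for all $t\ge0$, the total variation of $U(t,\cdot)$ is bounded uniformly in $t$, and its jumps satisfy the Lax inequalities.
\item This solution has infinitely many shocks in $K$. More precisely, there are a time $t_1$ and pairwise disjoint shocks $x=\gamma_n(t)$, $t_1-\delta_n<t<t_1$, $n\in\mathbb N$, all contained in $K$.
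\end{enumerate}
\end{theorem}

We comment on the statement.
\begin{itemize}
\item By (4), the number of jumps of $U(t,\cdot)$ tends to infinity as $t\uparrow t_1$. Hence no finite family of shocks covers the singularities in $K$. By (2) and the Baire Theorem, $\mathfrak B$ is not of the first category.
\item By Theorem~\ref{T:Sch}, the number of equations cannot be lowered.
\item The set $\mathfrak B$ is the trace on $\mathcal S(\R)$ of a ball of $H^2(\R)$.
\item In one respect the result is weaker than that of \cite{CS}: our data do not have small total variation, so the theory in \cite{Bre} does not apply. This is why existence and uniqueness are part of the statement.
\item Our mechanism needs a strong shock, because a rarefaction that crosses a weak shock of the other family remains a rarefaction. It also needs a specially designed flux, which is not analytic. We do not decide whether generic regularity holds for all genuinely nonlinear $2\times2$ systems with small data, or for analytic fluxes.
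\end{itemize}

In \cite{BaJ,CS}, waves of the first and third families bounce between two converging 2-shocks. That pattern needs three families, and we use a different one, based on three observations.
\begin{itemize}
\item When two shocks merge they can emit a centered rarefaction. Perturbing the data moves its center, but the wave stays exactly centered.
\item In our system the slow characteristics are essentially straight lines in the coordinates $(\tau,x)$, where $\tau$ is a potential of the first equation. Changes of variables of this kind are classical, see \cite{Wag}. We arrange that $\tau$ increases with time on one side of a strong shock and decreases on the other. After crossing the shock, the rays of the rarefaction retrace their paths and meet again, whatever the shape of the shock.
\item At exact focusing, an arbitrarily small term of the flux decides how the wave breaks. We choose a term with infinitely many bumps, and each bump yields a shock.
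\end{itemize}
The state space must contain the transition between the two sides of the strong shock, and genuine nonlinearity must hold throughout it. We obtain this with an explicit flux. The uniqueness proof combines Vol'pert's calculus \cite{Vol} with the relative entropy method \cite{Daf,DiP}. For large shocks that method is usually combined with shifts \cite{LV,Kr}; here we use a difference of potentials as a weight instead.

We recall known tools in \S\ref{s:overview} and study the system in \S\ref{s:system}. We define the data in \S\ref{s:construction} and complete the proof in \S\ref{s:proof}.

\section{Overview of previous results}\label{s:overview}

\subsection{$BV$ solutions}\label{ss:bv}
A bounded $BV_\loc$ function has one-sided traces on its jump set. The remaining, \emph{diffuse}, part of its derivative obeys the classical chain rule; see \cite{Vol} and \cite[Theorem 3.96]{AFP}. We write $U^-,U^+$ for the left and right traces and $[U]=U^+-U^-$. For a $BV_\loc$ weak solution, $\mathcal H^1$-almost every jump has a speed $\sigma$ with $[G]=\sigma[U]$. The entropy inequality holds if and only if almost every jump is \emph{admissible}, that is, $[q]-\sigma[\eta]\le0$.

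\subsection{Relative entropy}
Let $\widetilde U$ be an admissible solution and let $U$ be a Lipschitz solution, both with values in a bounded convex set on which $\eta$ is uniformly convex. Put
\[
\cE=\eta(\widetilde U)-\eta(U)-D\eta(U)(\widetilde U-U),\qquad
\cQ=q(\widetilde U)-q(U)-D\eta(U)\big(G(\widetilde U)-G(U)\big).
\]
Then $\cE$ is comparable to $|\widetilde U-U|^2$, and there are constants $\Lambda,C$ such that
\begin{equation}\label{e:rel}
|\cQ|\le\Lambda\cE,\qquad \partial_t\cE+\partial_x\cQ\le C\cE .
\end{equation}
See \cite[Chapter 5]{Daf} and \cite{DiP}.

\subsection{Temple systems}
We need the following result on the systems introduced in \cite{Tem}.

\begin{theorem}[\cite{Ser,BaB}]\label{T:Temple}
Suppose that a smooth $2\times2$ system has Riemann coordinates whose level sets are straight lines. Let $E$ be a compact rectangle in these coordinates, on which both fields are genuinely nonlinear and $\max\lambda_1<\min\lambda_2$. Then every $BV$ datum with values in $E$ has a global entropy solution with values in $E$. This solution is continuous in time into $L^1_\loc$ and has uniformly bounded total variation.
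\end{theorem}

\section{Preliminary results concerning the system}\label{s:system}

\subsection{The system}
Let $f(u)=u^2/2-10$. Note that $f\le-2$ on $[1,4]$ and $f\ge2$ on $[-7,-5]$. We fix functions $g,h\in C_c^\infty(]-5,1[)$ such that
\begin{equation}\label{e:h}
h(0)=1,\qquad h'(0)=-1,\qquad h(-12/5)=-1,
\end{equation}
and such that $\kappa:=g-f$ satisfies
\begin{equation}\label{e:kappa}
\kappa(u)=u\ \text{ near }0,\qquad u\,\kappa(u)>0\ \text{ for }u\in[-7,4]\setminus\{0\}.
\end{equation}
We also fix $e_0\in C_c^\infty(]-1/10,1/10[)$, with $e_0\ge0$, such that $\{e_0>0\}$ has infinitely many connected components. For a small parameter $\eps>0$ we set
\begin{gather}
e(z)=\exp(-1/\eps)\;e_0\Big(\frac z\eps+\log16+\frac56\Big),\label{e:e}\\
\varphi(u,z)=\frac{u^3}6-10u+\eps h(u)z+g(u)\frac{z^3}6+\int_0^ze .\notag
\end{gather}
The function $e$ and each of its derivatives are smaller than every power of $\eps$. The conserved variables and the flux are
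\begin{equation}\label{e:system}
U=(u,v),\quad v=z-\frac{uz^2}2,\qquad G=(G_1,G_2)=\Big(\varphi_u,\ \varphi_z-\frac{z^2}2\varphi_u\Big).
\end{equation}
For $|u|\le8$ and $|z|\le1/20$ the map $(u,z)\mapsto(u,v)$ is a diffeomorphism, and we use either pair as coordinates. The state space is
\[
\Omega=\{-7<u<4,\ |z|<M\eps\}.
\]
The constant $M$ does not depend on $\eps$ and is chosen in \S\ref{ss:global}. In the $(u,v)$ plane $\Omega$ is a parallelogram, hence convex. Away from $\overline\Omega$ we extend $G$ in any smooth way.

Throughout, $O(\eps^j)$ is a quantity bounded by $C\eps^j$, with $C$ independent of $\eps$ and of the initial datum. We always assume that $\eps$ is small enough. In the present section $C$ may depend on $M$.

We say that a state is \emph{outer} if $u\notin\,]-5,1[$. On outer states the system reduces to
\begin{equation}\label{e:outer}
\partial_tu+\partial_xf(u)=0,\qquad
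\partial_t\Big(z-\frac{uz^2}2\Big)+\partial_x\Big(e(z)-f(u)\frac{z^2}2\Big)=0 .
\end{equation}
The first equation is Burgers' equation. For smooth solutions the second one becomes $\partial_tz+\mu\,\partial_xz=0$, where
\begin{equation}\label{e:mu}
\mu=\partial_vG_2=\frac{e'(z)-f(u)z}{1-uz}=O(\eps),\qquad \partial_z\mu=-f(u)+O(\eps).
\end{equation}
Hence $G_2$ is strictly convex in $v$ for $u\ge1$ and strictly concave in $v$ for $u\le-5$. We set
\[
J=[-13/2,-21/4]\cup[5/4,7/2].
\]
This set lies at distance $1/4$ from $]-5,1[$.

\subsection{Entropy and genuine nonlinearity}
In the variables $(u,z)$, smooth solutions of the full system satisfy
\begin{equation}\label{e:sym}
A_0\,\partial_t\binom uz+A_1\,\partial_x\binom uz=0,\qquad
A_0=\begin{pmatrix}1&0\\0&1-uz\end{pmatrix},\quad
A_1=\begin{pmatrix}\varphi_{uu}&\varphi_{uz}\\ \varphi_{uz}&\varphi_{zz}-z\varphi_u\end{pmatrix}.
\end{equation}
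Multiplying the two rows by $u-z^3/3$ and $z$ and adding, we obtain the entropy pair
\[
\eta=\frac{u^2+z^2}2-\frac{uz^3}3,\qquad q=u\varphi_u+z\varphi_z-\varphi-\frac{z^3}3\varphi_u .
\]
On $\overline\Omega$, with derivatives taken in the conserved variables,
\begin{equation}\label{e:approx}
\begin{gathered}
G_1=f(u)+O(\eps^2),\qquad \eta=\frac{u^2}2+O(\eps^2),\qquad q=\frac{u^3}3+O(\eps^2),\\
DG=\mathrm{diag}(u,0)+O(\eps),\qquad D^2\eta=I+O(\eps).
\end{gathered}
\end{equation}
In particular $\eta$ is uniformly convex.

\begin{lemma}\label{l:gnl}
On $\overline\Omega$ the system is strictly hyperbolic and both fields are genuinely nonlinear. Moreover $\lambda_1=\min\{u,0\}+O(\eps)$ and $\lambda_2=\max\{u,0\}+O(\eps)$.
\end{lemma}

\begin{proof}
The entries of the symmetric matrix $A_1$ are
\[
a_{11}=u+O(\eps^2),\qquad a_{12}=\eps h'(u)+O(\eps^2),\qquad a_{22}=\kappa(u)z+O(\eps^3).
\]
This gives the expansion of the eigenvalues. Let $A_1\vec r=\lambda A_0\vec r$ with $\vec r=(\alpha,\beta)$. Where $\lambda$ is simple, $(\vec r\cdot A_0\vec r)\,\nabla\lambda\cdot\vec r$ equals $\mathcal N:=\vec r\cdot(\partial_{\vec r}A_1-\lambda\,\partial_{\vec r}A_0)\vec r$. Differentiating the entries, we find
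\begin{equation}\label{e:N}
\mathcal N=\alpha^3\big(1+O(\eps^2)\big)+\beta^3\big(\kappa(u)+\lambda u+O(\eps^2)\big)+O(\eps)\big(\alpha^2|\beta|+|\alpha|\beta^2\big).
\end{equation}
By compactness it is enough to show that the eigenvalues are simple and that $\mathcal N\ne0$. We take $\delta_0\le1/20$, independent of $\eps$, so small that $\kappa(u)=u$ and $h'(u)\le-1/2$ for $|u|\le\delta_0$.

\step{1}{the region $|u|\ge\delta_0$} One eigenvalue is $u+O(\eps)$. Its eigenvector is $(1,O(\eps))$, so $\mathcal N=1+O(\eps)$. The other eigenvalue is $O(\eps)$. Its eigenvector is $(O(\eps),1)$, so $\mathcal N=\kappa(u)+O(\eps)$, which is not zero by \eqref{e:kappa}.

\step{2}{the region $|u|\le\delta_0$} Here $a_{12}<0$. Hence the eigenvalues are simple and we can assume $\alpha>0$. Also $|\lambda|\le\delta_0+O(\eps)$. If $|\beta|\le2\alpha$, then \eqref{e:N} gives $\mathcal N>0$ directly.

Assume $|\beta|>2\alpha$. Eliminating $\lambda$ from the eigenvector equations yields
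\[
\big((1-uz)a_{11}-a_{22}\big)\alpha\beta=|a_{12}|\big((1-uz)\beta^2-\alpha^2\big)\ge\eps\beta^2/3 .
\]
The coefficient on the left is $u(1+O(\eps))+O(\eps^2)$. Therefore $u\beta>0$ and $\eps|\beta|\le4|u|\alpha$. It follows that
\[
\eps(\alpha^2|\beta|+\alpha\beta^2)+\eps^2|\beta|^3\le 7|u|\alpha^2|\beta|\le7\delta_0^{2/3}\big(\alpha^3+|u||\beta|^3\big).
\]
Hence $\mathcal N\ge(1/2-C\delta_0^{2/3})(\alpha^3+|u||\beta|^3)$, with $C$ independent of $\delta_0$. This is positive if $\delta_0$ is small.
\end{proof}

\subsection{Analysis of jumps}
We will use the identity
\begin{equation}\label{e:RH}
G_2-\sigma v=e(z)-\sigma z-\frac{z^2}2(G_1-\sigma u)+\eps h(u)+g(u)\frac{z^2}2 .
\end{equation}

\begin{lemma}\label{l:jumps}
Let $U^\pm\in\overline\Omega$ be distinct states with $[G]=\sigma[U]$.
\begin{enumerate}
\item We have $[q]-\sigma[\eta]=[u]^3/12+O(\eps^2)$. In particular, admissible jumps satisfy $[u]\le O(\eps^{2/3})$.
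\item Let both states be outer and $[u]\neq0$. Then $[z]=0$, and the jump is admissible if and only if $[u]<0$.
\item Let both states be outer and $[u]=0$. Then the jump is admissible if and only if $[\mu]<0$. This means $[z]<0$ when $u\ge1$ and $[z]>0$ when $u\le-5$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:approx}, $\sigma$ is bounded and $\sigma[u]=[f]+O(\eps^2)$. This gives (1).

In case (2) we have $\sigma=(u^-+u^+)/2$, so $|\sigma|\ge1/2$. The quantity $G_1-\sigma u$ is the same on the two sides. The right hand side of \eqref{e:RH} is thus the same strictly monotone function of $z$ on the two sides, whence $[z]=0$. Then $[q]-\sigma[\eta]=[u]^3/12$ exactly.

In case (3), $v$ is a jump of the scalar law with flux $G_2(u,\cdot)$, which is strictly convex or strictly concave. The function $\eta(u,\cdot)$ is a strictly convex entropy for this law, with flux $q(u,\cdot)$. The claim is then the classical scalar one.
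\end{proof}

\subsection{Comparison estimates}
The next lemma is a form of Vol'pert's argument for $L^1$ contraction. We write $m_+$ and $m_-$ for the positive and negative parts of $m$.

\begin{lemma}\label{l:volpert}
Let $m,n$ be bounded $BV_\loc$ functions on an open set, with $\partial_tm+\partial_xn=0$ and $n=am$ for a bounded function $a$. Assume that $a^-\ge a^+$ at almost every jump point where $m^-m^+<0$; here $a^\pm=n^\pm/m^\pm$. Then
\begin{equation}\label{e:contr}
\partial_tm_\pm+\partial_x(a\,m_\pm)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we only treat $m_+$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $]-\infty,0]$ and $\chi=1$ on $[1,+\infty[$. Consider the measure $\partial_t(\chi(m/\delta)m)+\partial_x(\chi(m/\delta)n)$. Its diffuse part is bounded by a constant times the diffuse part of $|Dm|$ restricted to $\{0<m<\delta\}$. It therefore vanishes as $\delta\to0$.

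The density of the jump part is bounded by $C|[m]|$. It tends to zero unless $m^-m^+<0$. In that case the speed $\sigma=[n]/[m]$ is a convex combination of $a^-$ and $a^+$, so $a^+\le\sigma\le a^-$. The limit density is a positive multiple of $(a^+-\sigma)(m^+)_+-(a^--\sigma)(m^-)_+$, which is nonpositive.
\end{proof}

\begin{lemma}\label{l:compare}
Let $\widetilde U=(\tilde u,\tilde v)$ be an admissible solution on an open set.
\begin{enumerate}
\item Let $w$ be a $BV_\loc$ entropy solution of Burgers' equation with values in $J$. Then $m=\tilde u-w$ and $n=G_1(\widetilde U)-f(w)$ satisfy the hypotheses of Lemma~\ref{l:volpert}, with $a=(\tilde u+w)/2+O(\eps^2)$.
\item Let $U$ be an admissible solution with $u=\tilde u$ and with values in the outer states. Then $m=\tilde v-v$ and $n=G_2(\widetilde U)-G_2(U)$ satisfy the same hypotheses.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference $G_1(\widetilde U)-f(\tilde u)$ is $O(\eps^2)$. It vanishes unless $\tilde u\in\,]-5,1[$, and in that case $|m|\ge1/4$. This gives the formula for $a$.

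Consider a jump with $m^-m^+<0$. If both traces of $\widetilde U$ are outer, then $2[a]=[\tilde u]+[w]\le0$ by Lemma~\ref{l:jumps}. Otherwise $|[m]|\ge1/4$, so one of $\tilde u,w$ jumps by at least $1/8$. By Lemma~\ref{l:jumps}(1) this jump is downward, and $2[a]\le-1/8+O(\eps^{2/3})<0$.

(2) The function $m$ has the sign of $\tilde z-z$. By Lemma~\ref{l:jumps}(2) it cannot change sign across a jump of $u$. At any other jump, $a$ is the slope of the chord of $G_2(u,\cdot)$ between $v$ and $\tilde v$. By Lemma~\ref{l:jumps}(3) this slope does not increase from left to right.
\end{proof}

\section{Construction of the counter-example}\label{s:construction}

\subsection{A wave pattern for Burgers' equation}\label{ss:pattern}
A \emph{potential} of a solution $u$ of Burgers' equation is a function $\tau$ with $\partial_x\tau=u$ and $\partial_t\tau=-f(u)$. We start from four smooth solutions.
\begin{itemize}
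\item The datum of $\bar u_1$ is nondecreasing, equal to $-6$ for $x\le-21$ and to $3$ for $x\ge-20$. Thus $\bar u_1$ is smooth for all times, and $\bar u_1=3$ for $x\ge-20+3t$.
\item $\bar u_2\equiv2$ and $\bar u_4\equiv-6$.
\item The datum of $\bar u_3$ equals $-x$ on $[-2,6]$. It has slope in $[-1,0]$, takes values in $[-13/2,5/2]$, and is constant near $\pm\infty$. Thus $\bar u_3$ is smooth for $t<1$, and $\bar u_3=-x/(1-t)$ for $-2\le x/(1-t)\le6$.
\end{itemize}
We normalize their potentials so that, in the regions just described,
\[
\bar\tau_3=10t-\frac{x^2}{2(1-t)},\qquad
\bar\tau_i=10t+p_ix+\frac{p_i^2}2(1-t)-\frac{b_i^2}2\quad(i=1,2,4),
\]
where $(p_1,b_1)=(3,\frac34)$, $(p_2,b_2)=(2,\frac12)$ and $(p_4,b_4)=(-6,\frac12)$.

A shock $\bar\gamma_{ij}$ between $\bar u_i$ and $\bar u_j$ is a curve on which $\bar\tau_i=\bar\tau_j$. Writing $s=\sqrt{1-t}$, we use the following ones.
\[
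\begin{array}{c|c|c|c|c}
&\text{position}&\text{range}&\text{trace of }\bar u_3&\text{speed}\\ \hline
\bar\gamma_{12}&5/32-5s^2/2&1\ge s\ge1/4&&5/2\\
\bar\gamma_{23}&s/2-2s^2&1\ge s\ge1/4&2-1/(2s)&2-1/(4s)\\
\bar\gamma_{13}&3s/4-3s^2&1/4\ge s\ge5/36&3-3/(4s)&3-3/(8s)\\
\bar\gamma_{34}&6s^2-s/2&1\ge s\ge5/36&-6+1/(2s)&-6+1/(4s)
\end{array}
\]
There are two interactions.
\begin{itemize}
\item The shocks $\bar\gamma_{12}$ and $\bar\gamma_{23}$ merge into $\bar\gamma_{13}$ at $\bar P_0=(15/16,0)$. At this point $\bar u_3=0$, and the speeds of $\bar\gamma_{23}$ and $\bar\gamma_{13}$ are $1$ and $3/2$.
\item The shocks $\bar\gamma_{13}$ and $\bar\gamma_{34}$ meet at $\bar P_*=(1-(5/36)^2,\,5/108)$. At this point $\bar u_3=-12/5$, and their speeds are $3/10$ and $-21/5$.
\end{itemize}
From $\bar P_*$ issues the strong shock $\bar\gamma_{14}$, the zero set of $\bar\tau_1-\bar\tau_4$. Up to $t=4$ it is the line $x=5/288+\frac32(1-t)$. Its speed always lies in $[-6,-3/2]$.

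The integral $m_0=\int_{-\infty}^{\bar\gamma_{14}(t)}(\bar u_1+6)\,dx$ is a positive constant, and $0\le\partial_x\bar u_1\le1/t$. Hence the strength of $\bar\gamma_{14}$ is positive and at most $\sqrt{2m_0/t}$. We fix $T\ge5$ such that
\begin{equation}\label{e:T}
-6\le\bar u_1(T,x)\le-11/2\qquad\text{for }x\le\bar\gamma_{14}(T).
\end{equation}

Let $\bar\tau^\wedge$ be the continuous function that equals $\bar\tau_i$ in the $i$-th region cut out by the five shocks. On the line $x=0$, for $t\ge15/16$, we have $\partial_t\bar\tau^\wedge=11/2$ before $\bar\gamma_{14}$ is met and $\partial_t\bar\tau^\wedge=-8$ afterwards. The explicit formulas give
\begin{equation}\label{e:return}
\bar\tau^\wedge(17/16,0)=\bar\tau^\wedge(15/16,0)=75/8 .
\end{equation}

\subsection{The initial data}
The function $\bar\tau^\wedge(0,\cdot)$ has three concave corners, at $x=-75/32$, $-3/2$ and $11/2$. Its slope jumps there from $3$ to $2$, from $2$ to $3/2$, and from $-11/2$ to $-6$. We modify it within distance $\delta$ of each corner, keeping the slope there in the interior of $J$, so as to obtain a smooth function $\bar\tau_0$. The number $\delta$ is independent of $\eps$ and is fixed in \S\ref{ss:first}. The derivative $\bar u_0=\bar\tau_0'$ equals $-6$ outside a compact set.

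\begin{proposition}\label{p:main}
For suitable $\delta$ and $M$, and for $\eps$ small enough, conclusions {\rm(3)} and {\rm(4)} of Theorem~\ref{T:main} hold for system \eqref{e:system}, with $K=[1,2]\times[-1,1]$, whenever
\begin{equation}\label{e:ball}
U_0=(\bar u_0,0)+\psi,\qquad \psi=(\psi_1,\psi_2)\in\mathcal S(\R),\qquad\|\psi\|_{H^2}<\eps^2 .
\end{equation}
\end{proposition}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof roadmap}
We fix $U_0$ as in \eqref{e:ball} and build the solution on $[0,T]\times\R$. The strip is divided by a Lipschitz graph $t=\theta(x)$. Below the graph the solution is classical. Above it the states are outer, so we can first determine $u$ (\S\ref{ss:first}) and then $z$ (\S\ref{ss:second}). In \S\ref{ss:global} we check admissibility and continue the solution past $T$. We exhibit the shocks in \S\ref{ss:shocks} and prove uniqueness in \S\ref{ss:unique}.

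The constants in \S\S\ref{ss:classical}--\ref{ss:second} do not depend on $M$.

\subsection{Classical solutions}\label{ss:classical}
\begin{lemma}\label{l:classical}
For $i=1,\dots,4$, the solution $U_i$ of the system with datum $(\bar u_i(0,\cdot),0)+\psi$ is smooth on $[0,T+1]$ if $i\ne3$, and on $[0,0.99]$ if $i=3$. On these intervals its total variation is bounded, and
\[
\|u_i-\bar u_i\|_{C^1}+\|z_i\|_{C^1}=O(\eps),\qquad z_3(\bar P_0)=-\eps\log16+O(\eps^2).
\]
\end{lemma}

\begin{proof}
The coefficients of the symmetric system \eqref{e:sym} are smooth, uniformly in $\eps$. The pair $(\bar u_i,0)$ solves it up to the error $(0,\eps\,\partial_xh(\bar u_i))$, which is smooth and compactly supported. The standard $H^2$ energy estimate and continuation criterion \cite[Chapter 2]{Maj} give existence, with $\|(u_i-\bar u_i,z_i)\|_{H^2}=O(\eps)$. This yields the $C^1$ bound.

The derivative $\partial_x(u_i,z_i)$ solves a linear symmetric hyperbolic system with Lipschitz principal part and bounded lower order terms. Its product with $1+|x|$ thus remains in $L^2$, which bounds the total variation.

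Finally, the second row of \eqref{e:sym} gives $\partial_tz_3=-\eps\,\partial_xh(\bar u_3)+O(\eps^2)$. On $x=0$ the right hand side is $-\eps/(1-t)+O(\eps^2)$, by \eqref{e:h}. We integrate from $0$ to $15/16$.
\end{proof}

\subsection{The first component}\label{ss:first}
Let $\Psi(x)=\int_0^x\psi_1$. We define $\tau_i$ by
\[
\partial_x\tau_i=u_i,\qquad\partial_t\tau_i=-G_1(U_i),\qquad\tau_i(0,\cdot)=\bar\tau_i(0,\cdot)+\Psi .
\]
On bounded sets $\tau_i-\bar\tau_i=O(\eps)$ in $C^2$. By the Implicit Function Theorem, the equations $\tau_i=\tau_j$ define curves $\gamma_{ij}$ that are $O(\eps)$-close in $C^2$ to the $\bar\gamma_{ij}$. They start from the same three corners. They meet at points $P_0=(t_0,x_0)$ and $P_*=(t_*,x_*)$, which lie within $O(\eps)$ of $\bar P_0$ and $\bar P_*$. Let $\tau^\wedge$ be the Lipschitz function on $[0,T+1]\times\R$ that equals $\tau_i$ in the $i$-th region.

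\step{1}{we define the graph} We set $\theta=T+1$ for $x\le\gamma_{14}(T+1)$. From there on, the graph of $\theta$ consists of the following pieces, listed from left to right:
\begin{itemize}
\item the curve $\gamma_{14}$, down to its point with $x=-4$;
\item a segment to $(0,-3)$, the axis $t=0$ up to $x=-7/5$, and a segment to the point of $\gamma_{23}$ with $x=-13/10$;
\item the curve $\gamma_{23}$ up to $P_0$, then $\gamma_{13}$ up to $P_*$, then $\gamma_{34}$ down to its point with $x=53/10$;
\item a segment to $(0,27/5)$, and the remaining part of the axis.
\end{itemize}
We call \emph{flanks} the four shock arcs in this list. The function $\theta$ is Lipschitz, uniformly in $\eps$. The formulas of \S\ref{ss:pattern} give the following facts.
\begin{enumerate}
\item Below the graph, $\tau^\wedge=\tau_1$ for $x<-3$ and $\tau^\wedge=\tau_3$ for $x>-3$.
\item Above the graph, and near the three segments, $\partial_x\tau^\wedge$ takes values in the interior of $J$. In these regions it is an entropy solution of Burgers' equation.
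\item There is $c>0$, independent of $\eps$, such that on every flank the traces of $\partial_x\tau^\wedge$ and the speed $\sigma$ satisfy
\begin{equation}\label{e:flank}
u^--u^+\ge c,\qquad \sigma=\frac{u^-+u^+}2+O(\eps^2),\qquad|\sigma|\ge\frac14 .
\end{equation}
The speed is positive on $\gamma_{23}$ and $\gamma_{13}$, and negative on $\gamma_{34}$ and $\gamma_{14}$.
\end{enumerate}

\step{2}{we account for the smoothing of the corners} Let $\xi$ be a corner, between the regions $i$ and $j$. We choose $\rho>0$, independent of $\eps$, so small that the box $\{0<t\le\rho,\ |x-\xi|\le20\rho\}$ lies above the graph and meets only these two regions. We also require $u_i,u_j\in J$ on the box.

In the smaller box $B=\{0\le t\le\rho,\ |x-\xi|\le10\rho\}$ we define $\tau$ by the Hopf-Lax formula
\[
\tau(t,x)=10t+\min_y\Big\{\bar\tau_0(y)+\Psi(y)+\frac{(x-y)^2}{2t}\Big\}.
\]
In $B$ the function $\tau^\wedge=\min\{\tau_i,\tau_j\}$ is given by the same formula, with $\bar\tau^\wedge(0,\cdot)$ in place of $\bar\tau_0$. In both formulas the minimizers satisfy $|x-y|\le7t$. So, for $\delta<\rho$, we have $\tau=\tau^\wedge$ near the lateral sides of $B$.

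Consider the top side of $B$. When $\psi=0$ and the datum is $\bar\tau^\wedge(0,\cdot)$, the point $y=\xi$ is never a minimizer, because it is a concave corner. By compactness, the value at $y=\xi$ exceeds the minimum by a fixed amount. Hence, if $\delta$ and $\eps$ are small, neither formula has a minimizer in $[\xi-\delta,\xi+\delta]$. So $\tau=\tau^\wedge$ on the top side as well. This fixes $\delta$.

Outside the three boxes we put $\tau=\tau^\wedge$, and we define $u=\partial_x\tau$. Then $u(0,\cdot)=\bar u_0+\psi_1$, and facts (1)--(3) hold with $\tau$ in place of $\tau^\wedge$. Below the graph we define $U=U_1$ for $x<-3$ and $U=U_3$ for $x>-3$.

\subsection{The second component}\label{ss:second}
It remains to define $z$ above the graph. We write $P(y)=(\theta(y),y)$.

\step{1}{we assign the value $k(y)$ of $z$ at $P(y)$} On the axis we take the initial value, and on the segments we take the trace from below.

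On a flank, let $(u^\flat,z^\flat)$ be the trace from below. Since $\tau$ is continuous, $G_1-\sigma u$ has the same value $j$ on the two sides. By \eqref{e:RH}, the second Rankine-Hugoniot condition reads
\[
\sigma(k-z^\flat)+\frac j2\big(k^2-(z^\flat)^2\big)-e(k)+e(z^\flat)=-\eps h(u^\flat)-g(u^\flat)\frac{(z^\flat)^2}2 .
\]
By \eqref{e:flank} and Lemma~\ref{l:classical}, this equation has a unique solution near zero, and
\begin{equation}\label{e:k}
k=z^\flat-\frac{\eps h(u^\flat)}\sigma+O(\eps^2).
\end{equation}
Along each flank, $k$ and its Lipschitz constant are $O(\eps)$. Where a flank meets a segment we have $u^\flat\in J$, so $k=z^\flat$. Thus $k$ is discontinuous only at $x_0$ and $x_*$.

We now insert in \eqref{e:k} the speeds found in \S\ref{ss:pattern} and the values \eqref{e:h}. We obtain $k(x_*-)>k(x_*+)$ and
\begin{equation}\label{e:kpm}
\begin{aligned}
k_-&:=k(x_0-)=-\eps(\log16+1)+O(\eps^2),\\
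k_+&:=k(x_0+)=-\eps(\log16+\tfrac23)+O(\eps^2).
\end{aligned}
\end{equation}
By \eqref{e:e}, the support of $e$ is contained in $]k_-,k_+[$.

\step{2}{we transport the Lipschitz parts} For $P=(t_P,x_P)$, $Q=(t,x)$ and $k=O(\eps)$ we set
\begin{equation}\label{e:S}
S(P,Q,k)=k(x-x_P)-\frac{k^2}2\big(\tau(Q)-\tau(P)\big)-e(k)(t-t_P).
\end{equation}
At almost every $Q$ above the graph,
\begin{equation}\label{e:gradS}
\partial_xS=k-\frac{uk^2}2,\qquad\partial_tS=f(u)\frac{k^2}2-e(k).
\end{equation}
These are the values of $v$ and $-G_2$ at the state $(u,z)=(u(Q),k)$.

The \emph{$k$-characteristic from $P$} is the curve $\{Q:\partial_kS(P,Q,k)=0,\ t\ge t_P\}$. Since $\partial_x\partial_kS=1+O(\eps)$ and $\partial_t\partial_kS=O(\eps)$, it is a Lipschitz curve with speed $O(\eps)$. If $P$ lies on the graph of $\theta$, the curve stays above the graph.

We restrict the function $k$ to one of the intervals $]\gamma_{14}(T+1),x_0[$, $]x_0,x_*[$, $]x_*,+\infty[$ and extend it continuously to $\R$ by constants. Let $H(Q,y)=\partial_kS(P(y),Q,k(y))$. Then
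\[
H=x-y+O(\eps)(1+|x-y|),\qquad\partial_yH=-1+O(\eps)\quad\text{for }|x-y|\le1 .
\]
So $H(Q,\cdot)$ has a unique zero $y(Q)=x+O(\eps)$, which is Lipschitz in $Q$ and increasing in $x$. The function $z=k(y(Q))$ has Lipschitz constant $O(\eps)$ and equals $k$ on the graph. Above the graph its gradient is parallel to $\nabla_QH$, that is,
\[
(1-uz)\,\partial_tz+\big(e'(z)-f(u)z\big)\partial_xz=0\quad\text{a.e.}
\]
Since $u$ is a weak solution of Burgers' equation, the product rule shows that $(u,z)$ is a weak solution of \eqref{e:outer} above the graph. We denote by $z_L$, $z_C$ and $z_R$ the functions obtained from the three intervals.

\step{3}{we fill the fan at $P_*$} Consider the characteristics from $P_*$ with values $k(x_*-)$ and $k(x_*+)$. They stay within $O(\eps)(t-t_*)$ of the line $x=x_*$. In that region $u=u_4$ and $\tau(Q)-\tau(P_*)\le-7(t-t_*)$, so $S(P_*,Q,\cdot)$ is strictly convex. Hence the first characteristic lies on the left of the second.

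Between them we let $z(Q)$ be the minimizer of $S(P_*,Q,\cdot)$ on $[k(x_*+),k(x_*-)]$. This function is continuous and monotone in $x$. It agrees with $z_C$ on the left edge and with $z_R$ on the right edge. The minimum value $W$ is Lipschitz in $Q$, and by \eqref{e:gradS} it satisfies $\partial_xW=v$ and $\partial_tW=-G_2$ almost everywhere. Therefore \eqref{e:outer} holds in the fan.

\step{4}{we fill the fan at $P_0$} For $t\ge t_0$ put $d(t)=\tau(t,x_0)-\tau(P_0)$. This function has slope $11/2+O(\eps)$ until $\gamma_{14}$ is met, and slope $-8+O(\eps)$ afterwards. By \eqref{e:return} there is $t_1=17/16+O(\eps)$ such that $d>0$ on $]t_0,t_1[$ and $d(t_1)=0$. We set $P_1=(t_1,x_0)$.

Let $k\in[k_-,k_+]$ be a zero of $e$. Then $e'(k)=0$ because $e\ge0$, so the $k$-characteristic from $P_0$ is
\begin{equation}\label{e:ray}
x-x_0=k\big(\tau(Q)-\tau(P_0)\big).
\end{equation}
On this curve $\tau(Q)-\tau(P_0)=(1+O(\eps))d(t)$. Hence \emph{all these characteristics meet again at $P_1$}. For $t_0<t<t_1$ they are ordered as their values $k$. Let $\mathcal F$ be the region enclosed by those with values $k_-$ and $k_+$. In $\mathcal F$,
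\begin{equation}\label{e:lens}
|x-x_0|=O(\eps)\,d(t),\qquad\tau(Q)-\tau(P_0)=(1+O(\eps))\,d(t)>0 .
\end{equation}

For $Q\in\mathcal F$ we let $z(Q)$ be the largest maximizer of $S(P_0,Q,\cdot)$ on $[k_-,k_+]$. As in Step 3, the maximum value $W$ satisfies $\partial_xW=v$ and $\partial_tW=-G_2$, so \eqref{e:outer} holds in $\mathcal F$. We record three further properties.
\begin{itemize}
\item Since $\partial_x\partial_kS>0$, the function $z$ is nondecreasing in $x$.
\item On the curve \eqref{e:ray} we have
\[
S(P_0,Q,k')-S(P_0,Q,k)=-\tfrac12(k'-k)^2\big(\tau(Q)-\tau(P_0)\big)-e(k')(t-t_0).
\]
So $k$ is the only maximizer, and $z$ is continuous at the points of this curve. In particular, $z$ agrees with $z_L$ and $z_C$ on the two edges of $\mathcal F$.
\item In the part of $\mathcal F$ on the left of $\gamma_{14}$ we have $\tau(Q)-\tau(P_0)\ge5(t-t_0)$. There $S$ is strictly concave in $k$, and $z$ is continuous.
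\end{itemize}
For $t<t_1$, the two fans leave three regions above the graph. In these we use $z_L$, $z_C$ and $z_R$, from left to right.

\step{5}{we continue past $P_1$} Consider the strip $\{t_1\le t\le T,\ |x-x_0|<\delta_1\}$. We choose $\delta_1\le1/100$ small and independent of $\eps$. In this strip $u=u_4$, and $z_C-z_L\ge\eps/4$ by \eqref{e:kpm} and Step 2.

Let $W_L$ and $W_C$ vanish at $P_1$ and satisfy $\partial_xW=v$, $\partial_tW=-G_2$ for the solutions $(u,z_L)$ and $(u,z_C)$, respectively. Their difference $D=W_C-W_L$ satisfies $\partial_xD\ge\eps/8$ and, by \eqref{e:mu}, $|\partial_tD|=O(\eps)\,\partial_xD$. So $\{D=0\}$ is a Lipschitz curve issuing from $P_1$ with speed $O(\eps)$. For $t\ge t_1$ we use $z_L$ on the left of this curve and $z_C$ on its right. The Rankine-Hugoniot conditions hold because $W_L=W_C$ on the curve.

\subsection{Admissibility and global existence}\label{ss:global}
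We have defined $U$ on $[0,T]\times\R$, with $U(0,\cdot)=U_0$. The construction gives $-7<u<4$ and $|z|\le M_0\eps$, where $M_0$ is independent of $\eps$ and $M$. We choose $M=M_0+1$, so that $U$ takes values in $\Omega$.

The first equation of the system holds because $\partial_x\tau=u$ and $\partial_t\tau=-G_1(U)$. The second equation holds in each of the regions above. It also holds across their common boundaries: apart from finitely many points, either $U$ is continuous there or the Rankine-Hugoniot conditions hold.

The total variation of $U(t,\cdot)$ is bounded on $[0,T]$. Indeed, the pieces of $U$ are the solutions of Lemma~\ref{l:classical}, entropy solutions of Burgers' equation with smooth data, monotone reparametrizations of $k$, and monotone fans. By the equation, $U$ belongs to $BV_\loc$ and is continuous in time into $L^1_\loc$.

The jumps of $U$ are of three kinds.
\begin{itemize}
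\item The flanks are admissible by \eqref{e:flank} and Lemma~\ref{l:jumps}(1).
\item The jumps of $u$ above the graph are downward. They are admissible by Lemma~\ref{l:jumps}(2).
\item The remaining jumps lie in $\mathcal F$ on the right of $\gamma_{14}$, or on the curve of Step 5. There $u\le-5$ and $[z]>0$, so they are admissible by Lemma~\ref{l:jumps}(3).
\end{itemize}
By \S\ref{ss:bv}, the entropy inequality holds.

By \eqref{e:T}, $U(T,\cdot)$ takes values in $E=\{-13/2\le u\le-21/4,\ |z|\le M_0\eps\}\subseteq\Omega$. On $E$ the system is \eqref{e:outer}. Its Riemann coordinates are $u$ and $z$, whose level sets are straight lines, and its eigenvalues are $u$ and $\mu=O(\eps)$. Theorem~\ref{T:Temple} extends $U$ to all $t\ge T$, with values in $E$ and with uniformly bounded total variation.

On the flanks, the Lax inequalities follow from \eqref{e:flank} and the expansion of the eigenvalues in Lemma~\ref{l:gnl}. All other jumps join outer states, where the eigenvalues are exactly $u$ and $\mu$. For these the Lax inequalities follow from Lemma~\ref{l:jumps}(2)--(3).

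\subsection{The solution has infinitely many shocks}\label{ss:shocks}
Let $]k',k''[$ be a connected component of $\{e>0\}$, and let $[\underline k,\overline k]$ be a nontrivial compact subinterval of it. By \eqref{e:lens}, in $\mathcal F$ we have
\[
S(P_0,Q,k)=-e(k)(t-t_0)+o(1)\qquad\text{as }t\uparrow t_1,
\]
uniformly in $x$ and $k$. Now $e(k')=0$, while $e$ has a positive minimum on $[\underline k,\overline k]$. Hence, for $t$ close to $t_1$, no maximizer of $S(P_0,Q,\cdot)$ belongs to $[\underline k,\overline k]$.

Let $W^-$ and $W^+$ be the maxima of $S(P_0,Q,\cdot)$ on $[k_-,\underline k]$ and on $[\overline k,k_+]$. Both are Lipschitz in $Q$. By \eqref{e:gradS},
\[
\partial_x(W^+-W^-)\ge(\overline k-\underline k)/2>0 .
\]
On the $k'$-characteristic the only maximizer is $k'$, so $W^+<W^-$. In the same way $W^+>W^-$ on the $k''$-characteristic. Therefore, for $t$ close to $t_1$, the set $\{W^+=W^-\}$ is a Lipschitz curve $x=\gamma(t)$ lying strictly between these two characteristics. We have $z<\underline k$ on its left and $z>\overline k$ on its right, so it is a shock.

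The set $\{e>0\}$ has infinitely many components, and the characteristics \eqref{e:ray} are ordered. We thus obtain infinitely many pairwise disjoint shocks. They all end at $P_1$, which is an interior point of $K$. This proves conclusion (4).

\subsection{Uniqueness}\label{ss:unique}
Let $\widetilde U$ be an admissible solution with datum $U_0$, and suppose that $\widetilde U=U$ up to a time $t'$. We show that the two solutions coincide slightly beyond $t'$. Since both are continuous in time, this proves uniqueness.

We work on trapezoids
\[
\mathcal D=\{t'\le t\le t'+\varrho',\ |x-x'|\le\varrho-\Lambda(t-t')\}.
\]
Here $\Lambda$ is larger than the constant in \eqref{e:rel} and than the speeds $|a|$ in Lemma~\ref{l:compare}. For every $x'$, if $\varrho$ and $\varrho'$ are small, one of the following cases occurs.
\begin{itemize}
\item[(A)] $U$ is Lipschitz on $\mathcal D$.
\item[(B)] $u$ takes values in $J$ on $\mathcal D$.
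\item[(C)] $\mathcal D$ contains exactly one shock of $u$, which is a flank starting from $(t',x')$.
\end{itemize}
In particular, $P_0$ falls under (C), while $P_*$ and all points with $t'\ge T$ fall under (B). For large $|x'|$, (A) or (B) holds on trapezoids of a fixed size. By compactness, it is enough to prove that $\widetilde U=U$ on $\mathcal D$ in each case.

In case (A) this follows from \eqref{e:rel} and Gronwall's Lemma. In case (B) we integrate \eqref{e:contr} over $\mathcal D$. Lemma~\ref{l:compare}(1) gives $\tilde u=u$, and then Lemma~\ref{l:compare}(2) gives $\tilde v=v$.

We turn to case (C), and first consider a flank with positive speed. On its left $u=w$, where $w=u_i$ with $i\in\{1,2\}$ is smooth and takes values in $J$ on all of $\mathcal D$. On its right $U=U_j$ with $j=3$, and $U_j$ is also smooth on all of $\mathcal D$. Moreover $\tau=\min\{\tau_i,\tau_j\}$. By \eqref{e:flank}, after shrinking $\mathcal D$ we have
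\begin{equation}\label{e:signs}
w-u_j\ge c',\qquad w+u_j\ge c'\qquad\text{on }\mathcal D,
\end{equation}
with $c'>0$ independent of $\eps$.

\step{1}{we introduce a weight} On the base of $\mathcal D$ we have $\tilde u\le w$. By Lemma~\ref{l:compare}(1), $\tilde u\le w$ on $\mathcal D$. Define $\tilde\tau$ by $\partial_x\tilde\tau=\tilde u$, $\partial_t\tilde\tau=-G_1(\widetilde U)$ and $\tilde\tau(t',\cdot)=\tau(t',\cdot)$. The Lipschitz function $\omega=\tau_i-\tilde\tau$ satisfies
\[
\partial_x\omega=w-\tilde u\ge0,\qquad\partial_t\omega+a\,\partial_x\omega=0,\qquad a=\frac{\tilde u+w}2+O(\eps^2).
\]
Thus $\omega$ is nondecreasing in time along lines of speed $\Lambda$, and nonincreasing along lines of speed $-\Lambda$. On the base, $\omega=0$ for $x\le x'$ and $\omega>0$ for $x>x'$. Hence $\omega\ge0$ on $\mathcal D$. Reducing $\varrho'$, we can assume that $\omega>0$ on the right side of $\mathcal D$.

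\step{2}{we show that $\widetilde U=U_j$ where $\omega>0$} Let $\cE$ and $\cQ$ be the relative entropy and flux of $\widetilde U$ with respect to $U_j$. Write $Y=(Y_1,Y_2)=\widetilde U-U_j$. By \eqref{e:approx} and Taylor's formula,
\[
\cE=\frac{|Y|^2}2+O(\eps)|Y|^2,\qquad\cQ=\frac{2\tilde u+u_j}6\,Y_1^2+O(\eps)|Y|^2 .
\]
Since $Y_2=O(\eps)$, we have $Y_1Y_2^2=O(\eps)|Y|^2$. Therefore
\begin{equation}\label{e:key}
a\cE-\cQ=\frac{3w-\tilde u-2u_j}{12}\,Y_1^2+\frac{w+u_j}4\,Y_2^2+O(\eps)|Y|^2 .
\end{equation}
This is nonnegative, by \eqref{e:signs} and the inequality $\tilde u\le w$. Multiplying \eqref{e:rel} by $\omega$, we obtain
\[
\partial_t(\omega\cE)+\partial_x(\omega\cQ)\le C\omega\cE-(a\cE-\cQ)\,\partial_x\omega\le C\omega\cE .
\]
Since $\omega\cE$ vanishes on the base, it vanishes on $\mathcal D$.

\step{3}{we conclude} By Step 2, $\tilde\tau-\tau_j$ is locally constant on $\{\omega>0\}$. Each point of this set is joined to the base, within the set, by a segment of speed $-\Lambda$. Hence $\tilde\tau=\tau_j<\tau_i$ on $\{\omega>0\}$.

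At a fixed time, $\{\omega=0\}$ is an interval, possibly empty, lying on the left of $\{\omega>0\}$. On this interval $\tilde\tau=\tau_i$. At its right endpoint $\tau_i=\tau_j$, and $\tau_i-\tau_j$ is increasing in $x$, so $\tau_i\le\tau_j$ on the interval. Thus $\tilde\tau=\min\{\tau_i,\tau_j\}=\tau$. We deduce that $\tilde u=u$ on $\mathcal D$, and that $\widetilde U=U$ on the right of the flank.

Finally, we apply Lemma~\ref{l:volpert} on $\mathcal D$ to $m=\tilde v-v$ and $n=G_2(\widetilde U)-G_2(U)$. On the left of the flank its hypotheses hold by Lemma~\ref{l:compare}(2). On the right $m=n=0$, so $m^-m^+=0$ on the flank itself. Hence $\tilde v=v$.

For a flank with negative speed, left and right are exchanged. We take $i=4$, and $j=3$ or $j=1$. Then $w-u_j\le-c'$, $w+u_j\le-c'$ and $\tilde u\ge w$. Both $\partial_x\omega$ and the expression \eqref{e:key} change sign, so their product is still nonnegative and the argument is the same. This completes the proof of Proposition~\ref{p:main}. \qed

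\subsection{Proof of Theorem~\ref{T:main}}
We translate the state space so that $(-6,0)$ becomes the origin. Property (1) follows from \eqref{e:approx} and Lemma~\ref{l:gnl}. We set
\[
\mathfrak B=\big\{U_0\in\mathcal S(\R):\ \|U_0-(\bar u_0+6,0)\|_{H^2}<\eps^2\big\}.
\]
This set contains the smooth, compactly supported function $(\bar u_0+6,0)$. It is open because $\mathcal S(\R)$ embeds continuously in $H^2(\R)$. This proves (2). Properties (3) and (4) are given by Proposition~\ref{p:main}. \qed

\end{document}
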